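\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\stab}{\operatorname{stab}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Diameter computation on graphs of bounded distance VC-dimension, without decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ducoffe, Habib and Viennot proved that the diameter can be computed in truly subquadratic time on graphs that have bounded distance VC-dimension and belong to a monotone class with strongly sublinear separators. This covers all $H$-minor free graphs. Their proof, and the later ones that we know of, cut the graph into pieces, either by separators or by a low-diameter decomposition. We give a short proof that does not cut the graph at all.
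\begin{itemize}
\item We compute the diameter and the radius of any graph of distance VC-dimension at most $d$ in Monte Carlo time $\Ot(mn^{1-\varepsilon_d})$, where $\varepsilon_d=2^{-(d+3)}$.
\item The theorem of Ducoffe, Habib and Viennot follows because their graphs are sparse. Their results on bounded diameter and on nowhere dense classes follow as well.
\end{itemize}
The algorithm grows all balls simultaneously, but it starts at a \emph{random} radius close to the final one, knowing only the balls of a few random vertices. The sets that it computes are wrong at first. We show that they soon become right, and that in the meantime their errors are too few to affect the running time. The only outside result in this argument is the Sauer--Shelah lemma.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the exact diameter of an unweighted undirected graph, that is, the largest distance between two of its vertices. On a graph with $n$ vertices and $m$ edges, one breadth-first search (BFS) per vertex finds it in time $\Oh(nm)$. Under the Strong Exponential-Time Hypothesis, time $\Oh(m^{2-\varepsilon})$ is impossible for every $\varepsilon>0$~\cite{RV13}.

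Ducoffe, Habib and Viennot~\cite{DHV} showed that one can do better when the balls of the graph form a set system of bounded VC-dimension, called the \emph{distance VC-dimension} of the graph. Their main theorem gives a truly subquadratic algorithm for such graphs, provided that they and their subgraphs have small separators. Our purpose is to give a simpler proof of it.

\subsection{Related work}

\paragraph{Small diameter.}
The basic method of~\cite{DHV} is to order the vertices so that balls are unions of few intervals, following Chazelle and Welzl~\cite{CW89}. The balls of radius $j$ are then obtained from those of radius $j-1$ by merging lists of intervals. Duraj, Konieczny and Pot\k{e}pa~\cite{DKP24} observed that few intervals \emph{on average} are enough, and that random sampling gives a suitable order. They decide whether the diameter is at most $k$ in time $\Ot(kmn^{1-1/d})$, where $d$ is the distance VC-dimension. The remaining difficulty is the factor $k$, which can be linear in $n$.

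\paragraph{Separators.}
In~\cite{DHV} this factor is removed by repeatedly doubling the radius. This requires a separator algorithm, an $r$-division, and an order for an implicitly stored hypergraph of balls around the boundary vertices. Le and Wulff-Nilsen~\cite{LW24} reached time $\Ot(n^{2-1/(3h-1)})$ on $K_h$-minor free graphs by counting distance patterns on the boundaries of an $r$-division. Zheng~\cite{Zhe26} extended the main theorem of~\cite{DHV} to real-weighted digraphs, again under a separator hypothesis.

\paragraph{Low-diameter decompositions.}
The work closest to ours is that of Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng~\cite{CCG25}. They dispense with separators and obtain time $\Ot(mn^{1-1/(2d)})$, where $d$ is the (generalized) distance VC-dimension. They compute a low-diameter decomposition and run a BFS from each of its boundary vertices. Inside every piece they grow \emph{modified} balls, restricted to a region that depends on the piece. The modified balls are empty until shortly before the final radius, so few rounds are needed. Recent algorithms for disk graphs follow the same framework~\cite{BOPY26,GW26}.

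\subsection{Our contributions}

We prove the following statement. Up to the exponent it is known from~\cite{CCG25}, and the contribution is its proof.

\begin{restatable}{theorem}{mainThm}\label{thm:main}
Let $d\ge 1$ and $\varepsilon_d=2^{-(d+3)}$. There is a Monte Carlo algorithm that computes the diameter and the radius of any graph of distance VC-dimension at most $d$ in time $\Ot(mn^{1-\varepsilon_d})$.
\end{restatable}

Theorem~\ref{thm:main} contains the bounded-diameter result~\cite[Theorem~3]{DHV}. It also gives the main theorem of that paper~\cite[Theorem~5]{DHV}, with a saving in the exponent that no longer depends on the class.

\begin{restatable}{corollary}{sepCor}\label{cor:sep}
Let $\mathcal G$ be a monotone graph class with strongly sublinear balanced separators, and let $d\geq 1$. The diameter and the radius of any graph in $\mathcal G$ of distance VC-dimension at most $d$ can be computed by a Monte Carlo algorithm in time $\Ot(n^{2-\varepsilon_d})$.
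\end{restatable}

\paragraph{Overview of our techniques.}
We want the balls of a large radius $k$, but we can afford only a small polynomial number of rounds of merging. So we start at a radius $s$ slightly below $k$. We run a BFS from $\Ot(n/L)$ random \emph{landmarks}, where $L=\lceil n^{\varepsilon_d}\rceil$. The landmarks receive their true balls, and every other vertex starts with the empty set. Then we merge as usual.

After $L$ rounds every vertex has its true ball, because long shortest paths meet a landmark within $L$ steps. Before that, the sets need not be balls, and the VC-dimension says nothing about them. However, the set of a vertex $v$ is either empty, or it misses only vertices whose distance from $v$ is within $L$ of $s$. If $s$ is drawn from a window of $L^3$ values, then the expected number of such vertices is $\Oh(n/L^2)$. We can afford one extra interval for each of them in each of these $L$ rounds.

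\paragraph{Comparison with earlier proofs.}
The proofs in~\cite{DHV,CCG25} use a decomposition to arrange that the sets they compute come from a system of bounded VC-dimension. We let the sets be wrong for a while and count the errors. Pieces, boundaries and modified balls then disappear, and the only graph search left is BFS in the input graph. Nor do we need the $\varepsilon$-net theorem or the theorem of Chazelle and Welzl, since a single lexicographic sort gives a good enough order. The price is a smaller saving in the exponent than in~\cite{LW24,CCG25}.

Several ingredients are borrowed. Growing balls as lists of intervals is due to~\cite{DHV}. Our Lemma~\ref{lem:order} is a one-level, weaker form of the sampled orders of~\cite{DKP24,CCG25}. Starting late from empty sets, with the help of a few BFS trees, is an idea of~\cite{CCG25}. Hitting long paths by a random sample goes back to Ullman and Yannakakis~\cite{UY91}, and choosing a light group of layers by averaging is familiar from Baker's technique~\cite{Bak94}. To our knowledge, the new step is Lemma~\ref{lem:catchup} together with the random choice of $s$.

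\subsection{Organization of the paper}

Sec.~\ref{sec:prelim} contains the definitions and two elementary lemmata. In Sec.~\ref{sec:order} we construct the order. Sec.~\ref{sec:bounded} treats small radii and nowhere dense classes. Theorem~\ref{thm:main} and Corollary~\ref{cor:sep} are proved in Sec.~\ref{sec:main}, and Sec.~\ref{sec:open} lists some questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs and Diameter}

The input $G=(V,E)$ is an undirected, unweighted and connected graph with $n\ge 3$ vertices and $m$ edges. For an integer $j\ge0$, the \emph{ball} of centre $v$ and radius $j$ is $N^j[v]=\{x\in V \mid \dist(v,x)\le j\}$. We write $N[v]=N^1[v]$ and
\[
M=\sum_{v\in V}|N[v]|=2m+n=\Oh(m).
\]
The \emph{diameter} of $G$ is the least $k$ such that $N^k[v]=V$ for every $v$. Its \emph{radius} is the least $k$ such that this holds for some $v$.

The notation $\Ot$ hides factors polylogarithmic in $n$. Hidden constants may depend on $d$ and on the graph class under discussion. A \emph{Monte Carlo} algorithm always respects its time bound and fails with probability $\Oh(1/n)$.

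\subsection{Hypergraphs and VC-dimension}

A \emph{hypergraph} is a family of subsets, called \emph{hyperedges}, of a finite set. It \emph{shatters} a set $Y$ if every subset of $Y$ is the intersection of $Y$ with a hyperedge. Its \emph{VC-dimension} is the largest size of a shattered set. The \emph{distance VC-dimension} of $G$ is the VC-dimension of the family of all its balls.

We use the Sauer--Shelah lemma~\cite{Sau72,She72}: a hypergraph of VC-dimension at most $d$ has at most $\sum_{i\le d}\binom ti\le (t+1)^d$ distinct intersections with a set of size $t$.

Given hyperedges $B_1,\dots,B_t$, the \emph{signature} of a vertex $x$ is the set $\{i \mid x\in B_i\}$. A \emph{cell} is a maximal set of vertices with the same signature. The following bound is standard~\cite{Ass83}.

\begin{lemma}\label{lem:cells}
In a hypergraph of VC-dimension at most $d$, any $t$ hyperedges have at most $(t+1)^{\delta}$ cells, where $\delta=2^{d+1}-1$.
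\end{lemma}

\begin{proof}
By the Sauer--Shelah lemma, it suffices to show that the family of signatures has VC-dimension at most $\delta$. Suppose that it shatters $2^{d+1}$ indices, and rename these indices by the subsets $I$ of $\{0,\dots,d\}$. For each $a\in\{0,\dots,d\}$ there is then a vertex $x_a$ that lies in $B_I$ exactly when $a\in I$. The $d+1$ vertices $x_a$ are distinct and are shattered by the hyperedges $B_I$, a contradiction.
\end{proof}

\subsection{Stabbing number and ball growing}

A \emph{spanning path} is a linear order $x_1,\dots,x_n$ of $V$; consecutive vertices need not be adjacent in $G$. The \emph{stabbing number} $\stab(X)$ of a set $X\subseteq V$ is the number of indices $i<n$ such that $X$ contains exactly one of $x_i$ and $x_{i+1}$. We store $X$ as the list of its maximal intervals in the order. There are at most $1+\stab(X)$ of them. Adding or removing one vertex affects at most two consecutive pairs, so
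\begin{equation}\label{eq:lipschitz}
\stab(X)\le \stab(Y)+2\,|X\triangle Y| \qquad\text{for all } X,Y\subseteq V.
\end{equation}
For a family $A=(A(v))_{v\in V}$ of subsets of $V$, let
\[
\cost(A)=\sum_{v\in V}|N[v]|\cdot\bigl(1+\stab(A(v))\bigr).
\]
We write $N^j$ for the family $(N^j[v])_{v\in V}$.

\begin{lemma}\label{lem:round}
From the lists of a family $A$, the lists of the sets $\bigcup_{u\in N[v]}A(u)$, for all $v\in V$, can be computed in total time $\Ot(\cost(A))$.
\end{lemma}

\begin{proof}
For each $v$, sort the intervals of the sets $A(u)$, $u\in N[v]$, by their left ends, and merge them in one scan. The list of $A(u)$ is read $|N[u]|$ times in all.
\end{proof}

\section{Spanning paths with low average stabbing number}\label{sec:order}

We obtain our spanning path by sorting the vertices by their signatures on a few random balls.

\begin{lemma}\label{lem:order}
Let $J\subseteq\{0,\dots,n\}$ be a nonempty range of radii and let $t\ge1$. Suppose that any $t$ balls with radii in $J$ have at most $c$ cells. In time $\Ot(tm)$ we can compute a spanning path that satisfies, with probability at least $1-n^{-2}$,
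\[
\sum_{j\in J}\cost(N^j)\le |J|\,M\Bigl(c+\frac{4n\ln n}{t}\Bigr).
\]
\end{lemma}

\begin{proof}
A \emph{random ball} is $N^j[v]$, where $v$ is drawn with probability $|N[v]|/M$ and $j$ is drawn uniformly from $J$. Draw $t$ independent random balls and compute each by a BFS. Sort the vertices lexicographically by their signatures, viewed as vectors of $t$ bits. This takes time $\Ot(tm)$, and every cell is an interval of the resulting order $x_1,\dots,x_n$.

For $x,y\in V$, let $p(x,y)$ be the probability that a random ball contains exactly one of $x$ and $y$. This number does not depend on the sample, and by the definition of the cost,
\[
\sum_{j\in J}\cost(N^j)=|J|\,M\Bigl(1+\sum_{i<n}p(x_i,x_{i+1})\Bigr).
\]
If $p(x,y)>4\ln n/t$, then $x$ and $y$ share a cell with probability $(1-p(x,y))^t\le n^{-4}$. So with probability at least $1-n^{-2}$, no such pair shares a cell. In that case every consecutive pair inside a cell contributes at most $4\ln n/t$ to the last sum. There are at most $c-1$ other consecutive pairs, and each contributes at most $1$.
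\end{proof}

\begin{remark}
This remark is not used later. For an explicitly given hypergraph of VC-dimension at most $d$, the sample can be replaced by a greedy choice, which gives the two deterministic results~\cite[Theorems~1 and~2]{DHV}.

Let $t=\lceil n^{1/(\delta+1)}\rceil$ and start from the partition with one part. For a hyperedge $B$, let $\mu(B)$ be the sum of $\min\{|C\cap B|,|C\setminus B|\}$ over the current parts $C$. Scan the hyperedges once, and split all parts by $B$ whenever $\mu(B)>(n/t)\log_2n$. By partition refinement~\cite{PT87} this takes linear time. A split moves at least $\mu(B)$ vertices into parts at most half as large as before, which happens to a vertex at most $\log_2 n$ times. Hence there are at most $t$ splits, and at most $(t+1)^\delta$ parts by Lemma~\ref{lem:cells}.

Splitting never increases $\mu$, so in the end every hyperedge differs from a union of parts in at most $(n/t)\log_2n$ vertices. List the parts consecutively. By~\eqref{eq:lipschitz}, every hyperedge then has stabbing number $\Ot(n^{1-1/(\delta+1)})$. If the hyperedges are the sets $N[v]$, then Lemma~\ref{lem:round} decides whether the diameter is at most two in time $\Ot(mn^{1-1/(\delta+1)})$.
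\end{remark}

\section{Bounded Diameter}\label{sec:bounded}

For a small radius we simply grow the balls from radius $0$, as in~\cite{DHV,DKP24}.

\begin{lemma}\label{lem:small}
Let $1\le k\le n$ and $t\ge1$. Suppose that any $t$ balls of radii less than $k$ have at most $c$ cells. We can compute a spanning path and the lists of all the balls $N^k[v]$. The output is always correct, and with probability at least $1-n^{-2}$ the running time is $\Ot(tm+km(c+n/t))$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:order} with $J=\{0,\dots,k-1\}$. Start from $N^0[v]=\{v\}$ and apply Lemma~\ref{lem:round} $k$ times, using $N^j[v]=\bigcup_{u\in N[v]}N^{j-1}[u]$. These rounds take time $\Ot\bigl(\sum_{j\in J}\cost(N^j)\bigr)$.
\end{proof}

\subsection{Application to nowhere dense graph classes}

The only property of a nowhere dense class $\mathcal G$ that we need is the following. For every $j$ there is a constant $d_j$ such that, in every graph of $\mathcal G$, the balls of radius $j$ have VC-dimension at most $d_j$~\cite{AA14,NO16}. From it we recover~\cite[Theorem~4]{DHV}.

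\begin{corollary}
For every nowhere dense class $\mathcal G$ and every constant $k\ge 1$ there is an $\varepsilon>0$ such that a Monte Carlo algorithm decides, in time $\Ot(mn^{1-\varepsilon})$, whether a graph in $\mathcal G$ has diameter at most $k$, and whether it has radius at most $k$.
\end{corollary}

\begin{proof}
Consider $t$ balls of radii less than $k$, and let $T$ be the set of their centres. Since $x\in N^j[v]$ if and only if $v\in N^j[x]$, the signature of $x$ is determined by the sets $N^j[x]\cap T$ for $j<k$. By the Sauer--Shelah lemma there are at most $(t+1)^D$ cells, where $D=1+d_0+\dots+d_{k-1}$. Apply Lemma~\ref{lem:small} with $t=\lceil n^{\varepsilon}\rceil$ and $\varepsilon=1/(D+1)$, and abort if its time bound is exceeded.
\end{proof}

\section{Diameter computation in truly subquadratic time}\label{sec:main}

We now turn to arbitrary radii. We recall the statement, derive its applications, and prove it in Sec.~\ref{sec:proof}.

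\mainThm*

\subsection{Application to separators and to $H$-minor free graphs}

A graph class is \emph{monotone} if it is closed under taking subgraphs. It has \emph{strongly sublinear balanced separators} if there are constants $C$ and $\alpha<1$ such that each of its connected graphs, of order $h$ say, has a set of at most $Ch^\alpha$ vertices whose removal leaves components of order at most $2h/3$.

\sepCor*

\begin{proof}
By Theorem~\ref{thm:main} it suffices that $m=\Oh(n)$ for the graphs in $\mathcal G$. This is classical~\cite{LRT79}, and we recall the argument.

Let $\rho(x)$ be the largest ratio of edges to vertices among the graphs in $\mathcal G$ of order at most $x$. It is attained by a connected graph $F$, of order $h$ say. Let $x$ be large and suppose that $h>3x/4$. Remove a separator $S$ from $F$, and view each component as a group. While there are at least three groups, merge the two smallest. Every group still has order at most $2h/3$. Adding $S$ to each group gives at most two induced subgraphs that cover the edges of $F$. Each has order at most $3x/4$, and their orders sum to at most $h+Ch^\alpha$. Therefore
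\[
\rho(x)\le\bigl(1+C(3x/4)^{\alpha-1}\bigr)\,\rho(3x/4),
\]
and this is also true if $h\le 3x/4$. When we iterate, the terms $C(3x/4)^{\alpha-1}$ form a geometric series with bounded sum. So $\rho$ is bounded.
\end{proof}

If $H$ has $h\ge2$ vertices, then $H$-minor free graphs have $\Oh(n)$ edges~\cite{Mad67} and distance VC-dimension at most $h-1$~\cite{CEV07,BT15}. Theorem~\ref{thm:main} thus also gives the following.

\begin{corollary}
The diameter and the radius of an $H$-minor free graph can be computed by a Monte Carlo algorithm in time $\Ot(n^{2-\varepsilon_{h-1}})$, where $h=|V(H)|$.
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The next two lemmata hold in every connected graph, for every integer $1\le L\le n$.

\subsubsection*{Landmarks}

Call a set $Z\subseteq V$ \emph{good} if for all $v,x\in V$ there is some $z\in Z$ with
\begin{equation}\label{eq:good}
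\dist(v,z)\le L\qquad\text{and}\qquad \dist(v,z)+\dist(z,x)\le\max\{\dist(v,x),\,3L\}.
\end{equation}

\begin{lemma}\label{lem:landmarks}
A set obtained by drawing $\lceil 4(n/L)\ln n\rceil$ vertices, uniformly and independently, is good with probability at least $1-n^{-2}$.
\end{lemma}

\begin{proof}
Fix $v$ and $x$. If $\dist(v,x)\ge L$, then the first $L$ vertices of a shortest path from $v$ to $x$ satisfy~\eqref{eq:good}. Otherwise all vertices of $N^L[v]$ satisfy it, by the triangle inequality, and there are at least $L$ of them because $G$ is connected. In both cases the sample misses these vertices with probability at most $(1-L/n)^{4(n/L)\ln n}\le n^{-4}$. A union bound over the pairs $v,x$ finishes the proof.
\end{proof}

\subsubsection*{Starting late}

Given a set $Z\subseteq V$ and a starting radius $s\ge 2L$, define sets $A_j(v)$ for $v\in V$ and $j\ge s$ as follows.
\begin{itemize}
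\item $A_s(v)$ is $N^s[v]$ if $v\in Z$, and is empty otherwise.
\item For $j>s$, $A_j(v)$ is $\bigcup_{u\in N[v]}A_{j-1}(u)$, to which we add, if $v\in Z$, the vertices at distance exactly $j$ from $v$.
\end{itemize}
Let $R(v)=\{x\in V\mid s-L<\dist(v,x)\le s+L\}$.

\begin{lemma}\label{lem:catchup}
For every $v\in V$ and $j\ge s$ we have $A_j(v)\subseteq N^j[v]$. Moreover:
\begin{enumerate}
\item[(a)] if $j<s+L$, then $A_j(v)$ is empty or $N^j[v]\setminus A_j(v)\subseteq R(v)$;
\item[(b)] if $j\ge s+L$ and $Z$ is good, then $A_j(v)=N^j[v]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Three facts follow at once by induction on $j$. First, $A_j(v)\subseteq N^j[v]$. Second, equality holds if $v\in Z$. Third, $A_j(v)$ is empty unless some vertex of $Z$ is within distance $j-s$ of $v$. Applying the recurrence along a shortest path from $v$ to $z$, we also get
\begin{equation}\label{eq:spread}
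A_j(v)\supseteq A_{j-i}(z)=N^{j-i}[z]\qquad\text{whenever } z\in Z \text{ and } i=\dist(v,z)\le j-s .
\end{equation}

(a) If $A_j(v)$ is not empty, then some $z\in Z$ has $i=\dist(v,z)\le j-s<L$. By~\eqref{eq:spread} and the triangle inequality, $A_j(v)\supseteq N^{s}[z]\supseteq N^{s-L}[v]$. As $N^j[v]\subseteq N^{s+L}[v]$, the claim follows.

(b) Let $x\in N^j[v]$, take $z\in Z$ as in~\eqref{eq:good}, and put $i=\dist(v,z)$. Then $i\le L\le j-s$. Since $j\ge s+L\ge 3L$, we also have $i+\dist(z,x)\le j$. Hence $x\in N^{j-i}[z]\subseteq A_j(v)$ by~\eqref{eq:spread}.
\end{proof}

\subsubsection*{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By binary search it suffices, for a given $1\le k<n$, to compute the lists of all the balls $N^k[v]$, since these show which balls are equal to $V$. Set
\[
L=\lceil n^{\varepsilon_d}\rceil,\qquad t=L^4,\qquad c=(t+1)^\delta .
\]
Any $t$ balls have at most $c$ cells, by Lemma~\ref{lem:cells}. Since $4(\delta+1)=1/\varepsilon_d$, we have $t^{\delta+1}=\Oh(n)$, and so $c=\Oh(n/L^4)$ and $t=\Oh(n/L)$. Our target running time is $\Ot(mn/L)$.

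If $k<4L^3$, then Lemma~\ref{lem:small} meets this target. Otherwise we run the following algorithm.

\begin{center}
\fbox{\begin{minipage}{.93\linewidth}
\begin{enumerate}
\item Draw $s$ uniformly from $\{k-2L^3+1,\dots,k-L^3\}$.
\item Order the vertices by Lemma~\ref{lem:order}, with $J=\{s,\dots,k\}$.
\item Draw $Z$ as in Lemma~\ref{lem:landmarks}, and run a BFS from each of its vertices.
\item Compute the lists of the families $A_s,A_{s+1},\dots,A_k$ in turn, and output those of $A_k$.
\end{enumerate}
\end{minipage}}
\end{center}

\emph{Correctness.} We have $s\ge 2L$ and $k\ge s+L$. So if $Z$ is good, then $A_k=N^k$ by Lemma~\ref{lem:catchup}(b).

\smallskip
\emph{Running time.} Steps 1--3 take time $\Ot(tm+|Z|m)=\Ot(mn/L)$. In Step~4, the vertices supplied by the BFS of a landmark enter the merging as one-vertex intervals. Each landmark supplies each vertex at most once over all rounds, so this costs $\Ot(|Z|n)=\Ot(mn/L)$. By Lemma~\ref{lem:round}, the rest of Step~4 takes time $\Ot\bigl(\sum_{j\in J}\cost(A_j)\bigr)$.

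Suppose that $Z$ is good. In the first $L$ rounds, Lemma~\ref{lem:catchup}(a) and~\eqref{eq:lipschitz} give $\stab(A_j(v))\le\stab(N^j[v])+2|R(v)|$; this is trivially true when $A_j(v)$ is empty. In the later rounds $A_j=N^j$. Hence
\begin{equation}\label{eq:total}
\sum_{j\in J}\cost(A_j)\;\le\;\sum_{j\in J}\cost(N^j)\;+\;2L\sum_{v\in V}|N[v]|\cdot|R(v)| .
\end{equation}
As $|J|\le 2L^3$, Lemma~\ref{lem:order} bounds the first term by $\Ot(L^3\cdot m\cdot n/L^4)=\Ot(mn/L)$, with probability at least $1-n^{-2}$.

For the second term, fix $v$ and $x$. We have $x\in R(v)$ for at most $2L$ of the $L^3$ possible values of $s$. So the expectation of $|R(v)|$ is at most $2n/L^2$, and that of the second term is at most $4Mn/L$. By Markov's inequality, this term is at most $16Mn/L$ with probability at least $3/4$.

\smallskip
\emph{Error probability.} In both cases, $k<4L^3$ and $k\ge 4L^3$, a run ends within the target time with probability at least $3/4-2n^{-2}\ge 1/2$. We abort a run that exceeds this time and start afresh, making at most $\lceil 2\log_2n\rceil$ runs. We fail only if all runs are aborted or one of the sets $Z$ is not good, which has probability $\Oh(n^{-2}\log n)$. Over the whole binary search, the failure probability is $\Oh(n^{-2}\log^2n)$ and the time is $\Ot(mn/L)=\Ot(mn^{1-\varepsilon_d})$.
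\end{proof}

\begin{remark}
As in~\cite{DHV}, the algorithm need not be told $d$, because its correctness does not depend on the choice of $L$. For each power of two $L\le n$, start $\lceil 2\log_2n\rceil$ independent runs, interleave all of them, and keep the first answer. With probability $1-\Oh(1/n)$, all answers in the binary search are correct and the time bound of Theorem~\ref{thm:main} holds.
\end{remark}

\section{Open problems}\label{sec:open}

Our algorithm makes three random choices: the starting radius, the balls that define the order, and the landmarks. We do not know whether an equally short proof gives a deterministic algorithm, or the better exponent of~\cite{CCG25}.

Lemma~\ref{lem:catchup}(a) uses the symmetry of distances, through the inclusion $N^s[z]\supseteq N^{s-L}[v]$. It would be interesting to find a substitute for it in directed graphs, where the algorithm of~\cite{Zhe26} assumes small separators.

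\end{document}
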